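\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\genus}{\operatorname{genus}}

\begin{document}
\title[Symmetric solutions to a nonlinear Choquard equation]{A short existence proof for positive and sign changing solutions to a nonlinear Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorems of Clapp and Salazar on low energy solutions to
\[
-\Delta u+(V_\infty+V(x))u=\left(\frac{1}{|x|^{\alpha}}\ast|u|^{p}\right)|u|^{p-2}u,\qquad u\in H_0^1(\Omega),
\]
in a symmetric exterior domain, for $p\in[2,\frac{2N-\alpha}{N-2})$. One family of test functions serves for all four theorems, and no pointwise asymptotics of the ground state are needed. When the group fixes no nonzero vector, the proof only uses that $V^+(x)=o(|x|^{-\alpha})$ at infinity.\smallskip\newline
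\textsc{Key words: }Choquard equation; exterior domain; symmetric solutions; long range interaction.\newline
\textsc{MSC2020: }Primary 35J91. Secondary 35B06, 35J20, 35Q55.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the problem
\begin{equation}\label{prob}
\begin{cases}
-\Delta u+(V_\infty+V(x))u=\left(\frac{1}{|x|^{\alpha}}\ast|u|^{p}\right)|u|^{p-2}u,\\
u\in H_0^1(\Omega).
\end{cases}
\end{equation}
Throughout, $N\ge3$, $0<\alpha<N$, $2\le p<\frac{2N-\alpha}{N-2}$, and $\Omega\subset\R^N$ is a connected open set with bounded (or empty) complement. The standing hypothesis on the potential is

\medskip
\noindent$(V_0)$\quad $V_\infty>0$, $V$ is continuous on $\R^N$ and tends to $0$ at infinity, and $\inf(V_\infty+V)>0$.
\medskip

For $\Omega=\R^3$, $V=0$, $\alpha=1$ and $p=2$ this is the Choquard, or Schr\"odinger--Newton, equation; its physical origins are described in \cite{guide}. Lieb \cite{lb} found its ground state, and Lions \cite{ln} found infinitely many radial solutions. Ground states for general $N,\alpha,p$ were studied by Moroz and Van Schaftingen \cite{ms}.

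Cingolani, Clapp and Secchi \cite{ccs} showed that symmetry raises the level at which compactness is first lost. Building on this, Clapp and Salazar \cite{cs} proved four theorems giving a positive solution, or several sign changing ones, when the symmetry group has finite orbits and $V$ obeys an exponential bound. Maia, Pellacci and Schiera \cite{mps} refined one of these theorems in $\R^N$ by a finer asymptotic analysis; for $p\geq 2$ their hypothesis on $V$ is still exponential. Our aim is to prove all four theorems by a much shorter argument.

We keep the setting of \cite{cs}. Let $\Gamma$ be a closed subgroup of $O(N)$ which leaves $\Omega$ and $V$ invariant, and suppose that
\[
\ell:=\min\{\#\Gamma x:x\in\R^N\smallsetminus\{0\}\}<\infty .
\]
Fix a continuous homomorphism $\phi:\Gamma\to\{1,-1\}$, with kernel $G$. The solutions we seek satisfy
\begin{equation}\label{equi}
u(gx)=\phi(g)u(x)\qquad\text{for all }g\in\Gamma,\ x\in\Omega,
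\end{equation}
and
\begin{equation}\label{ener}
\frac{p-1}{2p}\int_{\R^N}\int_{\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^\alpha}\,dx\,dy<\ell c_\infty,
\end{equation}
where $c_\infty$ is the ground state energy of \eqref{prob} for $\Omega=\R^N$ and $V=0$. Put
\[
\Sigma:=\{z\in\R^N:|z|=1,\ \#\Gamma z=\ell\},\qquad
\Sigma^\phi:=\{z\in\Sigma:\phi(g)=1\text{ whenever }gz=z\}.
\]
If $\phi\equiv1$, then $\Sigma^\phi=\Sigma$. If $\phi(\gamma)=-1$ for some $\gamma$, then $\Sigma^\phi=\{z\in\Sigma:\gamma z\notin Gz\}$, which is the set called $\Sigma\smallsetminus\Sigma_0$ in \cite{cs}. In this case $Gz\mapsto G\gamma z$ is a free involution of the orbit space $Z/G$, for every $\Gamma$-invariant $Z\subset\Sigma^\phi$. The genus of a space with a free involution is the least $k$ for which the space admits a continuous map into $\mathbb S^{k-1}$ carrying the involution to the antipodal map. The empty set has genus $0$.

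We use two conditions on the potential.

\medskip
\noindent$(V_*)$\quad $\limsup_{|x|\to\infty}|x|^\alpha V(x)\le0$.

\smallskip
\noindent$(V^-_\lambda)$\quad There are $c_0,r_0>0$ with $V(x)\le-c_0e^{-\lambda|x|}$ for $|x|\ge r_0$.

\begin{theorem}\label{thm1}
Let $\phi\equiv1$, and suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\ell\ge2$ and $V$ satisfies $(V_*)$;
\item[(B)] $\ell=1$ and $V$ satisfies $(V_\lambda^-)$ for some $\lambda\in(0,2\sqrt{V_\infty})$.
\end{itemize}
Then \eqref{prob} has a positive $G$-invariant solution satisfying \eqref{ener}.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\phi$ be surjective, and suppose that $V$ satisfies $(V_*)$. Then \eqref{prob} has at least $\genus(\Sigma^\phi/G)$ pairs $\pm u$ of sign changing solutions satisfying \eqref{equi} and \eqref{ener}.
\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{cs}, which are items (i)--(iv) below. For $z\in\Sigma$, let $\mu(\Gamma z)$ be the least distance between distinct points of $\Gamma z$, or $2$ if the orbit is a single point, and define $\mu(Gz)$ likewise. We write $(V_\kappa^+)$ for the condition that $V(x)\le c_0e^{-\kappa|x|}$ on $\R^N$ for some $c_0>0$.

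\begin{corollary}[Clapp and Salazar]\label{cor}
Consider the following sets of hypotheses, in which $Z$ is a nonempty $\Gamma$-invariant subset of $\Sigma$.
\begin{itemize}
\item[(i)] $\phi\equiv1$, and $(V_\lambda^-)$ holds with $0<\lambda<\sqrt{V_\infty}\sup_{z\in\Sigma}\mu(Gz)$.
\item[(ii)] $\phi$ is onto, $Z\subset\Sigma^\phi$, and $(V_\lambda^-)$ holds with $0<\lambda<\sqrt{V_\infty}\inf_{z\in Z}\mu(\Gamma z)$.
\item[(iii)] $\phi\equiv1$, $\ell\ge3$, and $(V_\kappa^+)$ holds with $\kappa>\sqrt{V_\infty}\inf_{z\in\Sigma}\mu(Gz)$.
\item[(iv)] $\phi$ is onto, $(V_\kappa^+)$ holds with $\kappa>\sqrt{V_\infty}\sup_{z\in Z}\mu(\Gamma z)$, and for some $a_0>1$ one has $\operatorname{dist}(\gamma z,Gz)\ge a_0\mu(Gz)$ for all $z\in Z$, $\gamma\in\Gamma\smallsetminus G$.
\end{itemize}
Under \emph{(i)} or \emph{(iii)}, problem \eqref{prob} has a positive $G$-invariant solution. Under \emph{(ii)} or \emph{(iv)}, it has at least $\genus(Z/G)$ pairs of sign changing solutions. All these solutions satisfy \eqref{equi} and \eqref{ener}.
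\end{corollary}

\begin{proof}
In each case $(V_*)$ holds. So (iii) implies (A), while (i) implies (A) if $\ell\ge2$ and (B) if $\ell=1$. The distance condition in (iv) forces $Z\subset\Sigma^\phi$. Hence $\genus(Z/G)\le\genus(\Sigma^\phi/G)$ in both (ii) and (iv), and Theorem \ref{thm2} applies.
\end{proof}

\begin{example}
Let $\Gamma=\{\pm\mathrm{Id}\}$, so that $\ell=2$, and assume $(V_*)$. Theorem \ref{thm1} gives a positive even solution. If $\phi(-\mathrm{Id})=-1$, then $\Sigma^\phi/G=\mathbb S^{N-1}$ has genus $N$, and Theorem \ref{thm2} gives $N$ pairs of odd solutions. For this group, none of (i)--(iv) covers even the case $V=0$.
\end{example}

The proof has two parts: compactness below the level $\ell c_\infty$, and test functions lying below that level. For (iii) and (iv), the test functions of \cite{cs} are sums of overlapping ground states, as in \cite{mps}. The gain produced by the overlap is exponentially small. To detect it one needs two-sided pointwise asymptotics of the ground state, inequalities for powers of sums, and a comparison with each error term. We use bumps with disjoint supports instead. The kernel $|x|^{-\alpha}$ makes two such bumps at distance $R$ attract with strength $R^{-\alpha}$, whatever their signs, and this outweighs every exponentially small error.

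This mechanism is due to Ghimenti and Van Schaftingen \cite[Section 2.3]{gvs}, who applied it to two bumps, with $\Omega=\R^N$ and $V=0$, to obtain an odd solution. It was extended to reflection groups, again without potential or obstacle, in \cite{xw,x}. Disjoint bumps also occur in \cite{ccs} and \cite[Section 4]{cs}, where the gain comes from the negativity of $V$; we do the same in case (B). What we add is the observation that the attraction handles every group with $\ell\ge2$, the potential and the obstacle at once, together with two further simplifications. First, the asymptotics of \cite{ms}, on which \cite{cs,gvs,mps} rely, are replaced by one integral bound, proved with Agmon's weights \cite{ag}. Second, the compactness theorem \cite[Proposition 3.1]{ccs}, which \cite{cs} quotes, receives a direct proof with no splitting lemma and no analysis of isotropy classes. The only fact about the Choquard equation that we quote is the existence of a positive radial ground state.

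Section 2 contains the variational setting and the compactness result. Section 3 estimates the cost of truncating the ground state. In Section 4 we build the test functions and prove Theorems \ref{thm1} and \ref{thm2}.

\section{The variational setting}

The substitution $u(x)=V_\infty^{b}\tilde u(\sqrt{V_\infty}\,x)$, with $b=\frac{N-\alpha+2}{4p-4}$, multiplies both sides of \eqref{ener} by the same constant and replaces $\lambda$ by $\lambda/\sqrt{V_\infty}$. So we take $V_\infty=1$. Functions in $H_0^1(\Omega)$ are extended by zero, and integrals are over $\R^N$ unless otherwise indicated. We write $|\cdot|_t$ for the norm of $L^t(\R^N)$, and
\[
\|u\|^2:=\int|\nabla u|^2+u^2,\qquad \|u\|_V^2:=\|u\|^2+\int Vu^2 .
\]
By $(V_0)$ these two norms are equivalent. Their scalar products are denoted by $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_V$.

Let $r:=\frac{2N}{2N-\alpha}$ and $s:=pr$, so that $2<s<\frac{2N}{N-2}$, and define $q<\infty$ by $\frac1q+\frac2s=1$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{ll} says that the form
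\[
B(f,h):=\iint\frac{f(x)h(y)}{|x-y|^\alpha}\,dx\,dy
\]
is bounded on $L^r\times L^r$; equivalently, convolution with $|x|^{-\alpha}$ is bounded from $L^r$ to $L^{r'}$. Set
\[
K_u:=\left(\frac1{|x|^\alpha}\ast|u|^p\right)|u|^{p-2},\qquad \D(u):=B(|u|^p,|u|^p)=\int K_uu^2,
\]
where $|u|^{p-2}:=1$ if $p=2$. Since $\frac1{r'}+\frac{p-2}{s}=\frac1q$, H\"older's inequality gives
\begin{equation}\label{hold}
|K_u|_q\le C|u|_s^{2p-2},\qquad \int K_u|vw|\le|K_u|_q|v|_s|w|_s .
\end{equation}
The functional $\D$ is of class $\mathcal C^1$ on $L^s$, with $\D'(u)v=2p\int K_uuv$. The solutions to \eqref{prob} are the critical points of
\[
J_V(u):=\frac12\|u\|_V^2-\frac1{2p}\D(u),\qquad u\in H_0^1(\Omega).
\]

The limit problem
\begin{equation}\label{lim}
-\Delta w+w=K_ww,\qquad w\in H^1(\R^N),
\end{equation}
has a positive radial solution $\omega$ whose energy $c_\infty$ is the least among all nontrivial solutions \cite[Theorems 1 and 3]{ms}. Every solution $w$ has $\|w\|^2=\D(w)$, and hence energy $\frac{p-1}{2p}\D(w)$. So, with
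\[
m:=\|\omega\|^2=\D(\omega),
\]
every nontrivial solution to \eqref{lim} satisfies $\D(w)\ge m$, and \eqref{ener} reads $\D(u)<\ell m$.

Let $H^\phi$ be the space of all $u\in H_0^1(\Omega)$ satisfying \eqref{equi}. We recall Lions' lemma \cite[Lemma 1.21]{w}: if $(v_n)$ is bounded in $H^1(\R^N)$ and $\sup_y\int_{B_1(y)}v_n^2\to0$, then $v_n\to0$ in $L^s$.

\begin{proposition}\label{ps}
Let $(u_n)$ be a bounded sequence in $H^\phi$ with $J_V'(u_n)\to0$ in $H^{-1}(\Omega)$ and $\limsup\D(u_n)<\ell m$. Then $(u_n)$ has a convergent subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences freely. Let $u_n\rightharpoonup u$. If $u_n\to u$ in $L^s$, then \eqref{hold} gives
\[
\|u_n-u\|_V^2=J_V'(u_n)(u_n-u)+\int K_{u_n}u_n(u_n-u)-\langle u,u_n-u\rangle_V\to0,
\]
and we are done. Otherwise, Lions' lemma provides $\delta>0$ and points $y_n$ with $\int_{B_1(y_n)}(u_n-u)^2\ge\delta$. By Rellich's theorem, $|y_n|\to\infty$, and $w_n:=u_n(\cdot+y_n)$ converges weakly in $H^1(\R^N)$ and strongly in $L^s_{\rm loc}$ to some $w\ne0$.

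Let $\psi\in\mathcal C_c^\infty(\R^N)$. For large $n$ the function $\psi(\cdot-y_n)$ is supported in $\Omega$. Applying $J_V'(u_n)$ to it, we get
\[
\langle w_n,\psi\rangle+\int V(\cdot+y_n)w_n\psi-B\bigl(|w_n|^p,|w_n|^{p-2}w_n\psi\bigr)\to0 .
\]
The middle term tends to $0$. In $L^r$, the first argument of $B$ converges weakly to $|w|^p$ and the second converges strongly to $|w|^{p-2}w\psi$. Thus $w$ solves \eqref{lim}, and $\D(w)\ge m$.

Now let $y_n/|y_n|\to z$. The orbit of $z$ has at least $\ell$ points, say $g_1z,\dots,g_\ell z$, and $|g_iy_n-g_jy_n|\to\infty$ for $i\ne j$. For fixed $\rho$, the balls $B_\rho(g_iy_n)$ are therefore eventually disjoint. Since the kernel is positive and $|u_n|$ is $\Gamma$-invariant,
\[
\D(u_n)\ge\sum_{i=1}^\ell\D\bigl(1_{B_\rho(g_iy_n)}u_n\bigr)=\ell\,\D\bigl(1_{B_\rho(0)}w_n\bigr)\longrightarrow\ell\,\D\bigl(1_{B_\rho(0)}w\bigr).
\]
Letting $\rho\to\infty$ we obtain $\liminf\D(u_n)\ge\ell\,\D(w)\geq\ell m$, a contradiction.
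\end{proof}

We shall look for critical points of $\D$ on the sphere $\mathcal S:=\{u\in H^\phi:\|u\|_V=1\}$, with the help of the Lusternik--Schnirelmann theorem in the following form \cite[Corollary 4.1]{sz}. Let $F$ be an even $\mathcal C^1$ function, bounded above, on the unit sphere of a real Hilbert space. Let $d_j$ be the supremum of $\min_AF$ over the compact symmetric subsets $A$ of the sphere with $\genus(A)\ge j$; in particular $d_1=\sup F$. Suppose that such a set exists for $j=k$, and that $F$ satisfies the Palais--Smale condition at $d_1,\dots,d_k$. Then these numbers are critical values, and together they carry at least $k$ pairs of critical points.

\begin{corollary}\label{ls}
Suppose that $\D>(\ell m)^{1-p}$ on a compact symmetric set $A\subset\mathcal S$ with $\genus(A)\ge k\ge1$. Then \eqref{prob} has at least $k$ pairs of nontrivial solutions satisfying \eqref{equi} and \eqref{ener}. If $\phi\equiv1$, it has a positive such solution.
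\end{corollary}

\begin{proof}
The formula $(gu)(x):=\phi(g)u(g^{-1}x)$ defines an action of $\Gamma$ on $H_0^1(\Omega)$ which preserves $\langle\cdot,\cdot\rangle_V$ and $\D$, and whose fixed space is $H^\phi$. Hence the $\langle\cdot,\cdot\rangle_V$-gradient $\nabla\D(u)$, taken in $H_0^1(\Omega)$, lies in $H^\phi$ whenever $u$ does. So the gradient of $\D|_{\mathcal S}$ at $u$ is $\nabla_{\mathcal S}\D(u)=\nabla\D(u)-2p\D(u)u$. With $t=t(u):=\D(u)^{-1/(2p-2)}$ we have
\[
\nabla J_V(tu)=-\frac{t^{2p-1}}{2p}\nabla_{\mathcal S}\D(u),\qquad \D(tu)=\D(u)^{-1/(p-1)} .
\]
Consequently, a critical point $u$ of $\D|_{\mathcal S}$ with $\D(u)>(\ell m)^{1-p}$ yields a solution $tu$ with $\D(tu)<\ell m$. By the same identities and Proposition \ref{ps}, $\D|_{\mathcal S}$ satisfies the Palais--Smale condition at every level above $(\ell m)^{1-p}$. It is bounded by \eqref{hold}, and $d_1\ge\dots\ge d_k\ge\min_A\D>(\ell m)^{1-p}$. The first assertion follows.

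In particular, $\D|_{\mathcal S}$ has a maximizer $u$. If $\phi\equiv1$, then $|u|$ is a maximizer too, so $v:=t|u|$ is a nontrivial nonnegative solution. Since $-\Delta v+(1+V)v\ge0$ and $\Omega$ is connected, the strong maximum principle for weak supersolutions \cite[Theorem 8.19]{gt} gives $v>0$.
\end{proof}

\section{Asymptotic estimates}

Write $K:=K_\omega\in L^q$. If $f$ is bounded and Lipschitz, then $|\nabla(f\omega)|^2=\nabla\omega\cdot\nabla(f^2\omega)+|\nabla f|^2\omega^2$. Testing \eqref{lim} with $f^2\omega$ therefore gives
\begin{equation}\label{id}
\|f\omega\|^2=\int\bigl(Kf^2+|\nabla f|^2\bigr)\omega^2 .
\end{equation}
We use this identity twice, once with a weight and once with a cut-off.

\begin{lemma}\label{decay}
For every $\nu\in(0,1)$ one has $\int(1+K)e^{2\nu|x|}\omega^2<\infty$.
\end{lemma}

\begin{proof}
Since $K\in L^q$, the H\"older and Sobolev inequalities allow us to fix $\rho$ such that $\int_{|x|>\rho}Kv^2\le\frac{1-\nu^2}{2}\|v\|^2$ for all $v\in H^1(\R^N)$. Let $f_n:=\min\{e^{\nu|x|},n\}$. As $|\nabla f_n|\le\nu f_n$, identity \eqref{id} yields
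\[
(1-\nu^2)\|f_n\omega\|^2\le\int K(f_n\omega)^2\le e^{2\nu\rho}m+\frac{1-\nu^2}{2}\|f_n\omega\|^2 .
\]
So $\|f_n\omega\|$ is bounded, and hence so is $\int(1+K)f_n^2\omega^2$. Let $n\to\infty$.
\end{proof}

For $R\ge1$ set
\[
\chi_R(x):=\min\{1,(R-|x|)^+\},\qquad v_R:=\chi_R\,\omega .
\]
The function $v_R$ is radial, it vanishes for $|x|\ge R$, and $0\le v_1\le v_R\le\omega$ with $v_1\neq0$.

\begin{lemma}\label{cut}
For every $\nu\in(0,1)$ there is $C>0$ such that, for all $R\ge1$,
\[
\|v_R\|^2\le m+Ce^{-2\nu R},\qquad \D(v_R)\ge m-Ce^{-2\nu R}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\int_{|x|>R-1}(1+K)\omega^2$, which is $O(e^{-2\nu R})$ by Lemma \ref{decay}. Identity \eqref{id} with $f=\chi_R$ gives $\|v_R\|^2\le m+\tau$. The inequality $ab\ge1-(1-a)-(1-b)$ for $a=\chi_R^p(x)$ and $b=\chi_R^p(y)$ gives
\[
\D(v_R)\ge\D(\omega)-2\int(1-\chi_R^p)K\omega^2\ge m-2\tau.\qedhere
\]
\end{proof}

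\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with an elementary fact about minimal orbits; compare \cite[Section 2]{mps}.

\begin{lemma}\label{orb}
The set $\Sigma^\phi$ is compact, and there is $\mu\in(0,2]$ such that distinct points of any orbit in $\Sigma$ are at distance at least $\mu$. Moreover, if $z\in\Sigma$ and $\Gamma z=\{g_1z,\dots,g_\ell z\}$, then $\Gamma y=\{g_1y,\dots,g_\ell y\}$ for all $y\in\Sigma$ near $z$.
\end{lemma}

\begin{proof}
If $g_1z,\dots,g_kz$ are distinct, then the points $g_1y,\dots,g_ky$ stay uniformly apart for $y$ near $z$. With $k=\ell+1$ this shows that $\Sigma$ is closed. With $k=\ell$ it gives the last assertion and, since $\Sigma$ is compact, the existence of $\mu$. Finally, let $y,z\in\Sigma$ with $|y-z|<\mu/2$. If $gz=z$, then $|gy-y|\le2|y-z|<\mu$, so $gy=y$. Thus $\Sigma\smallsetminus\Sigma^\phi$ is open in $\Sigma$.
\end{proof}

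\begin{proposition}\label{test}
Suppose that $\Sigma^\phi\ne\emptyset$ and that \emph{(A)} or \emph{(B)} holds. Then there is a continuous map $\theta:\Sigma^\phi\to\mathcal S$ such that
\[
\theta(gz)=\phi(g)\theta(z)\quad\text{and}\quad\D(\theta(z))>(\ell m)^{1-p}\qquad\text{for all }z\in\Sigma^\phi,\ g\in\Gamma .
\]
\end{proposition}

\begin{proof}
For $R\ge1$, $T>0$ and $z\in\Sigma^\phi$ let
\[
\sigma_z:=\sum_{hz\in\Gamma z}\phi(h)\,v_R(\cdot-Thz).
\]
The sum has one term for each of the $\ell$ points of the orbit. The sign $\phi(h)$ depends only on the point $hz$, because $z\in\Sigma^\phi$. Reindexing the sum gives $\sigma_{gz}=\phi(g)\sigma_z$ and, as $v_R$ is radial, $\sigma_z(gx)=\phi(g)\sigma_z(x)$. By the last assertion of Lemma \ref{orb}, the map $z\mapsto\sigma_z$ is continuous into $H^1(\R^N)$. So we may take $\theta(z):=\sigma_z/\|\sigma_z\|_V$ once we have chosen $R$ and $T$ such that every $\sigma_z$ is nonzero, is supported in $\Omega$, and satisfies
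\begin{equation}\label{goal}
\frac{\D(\sigma_z)}{\|\sigma_z\|_V^{2p}}>(\ell m)^{1-p}.
\end{equation}
Below, $R\to\infty$. The positive constants $c$ do not depend on $R$ or $z$, and the error terms are uniform in $z$.

\smallskip
\emph{Case} (A). Take $T:=3R/\mu\ge3R/2$. The $\ell$ bumps have disjoint supports, all lying in the annulus $R/2\le|x|\le T+R$. For large $R$ this annulus is contained in $\Omega$, and $(V_*)$ gives $V\le o(R^{-\alpha})$ on it. By Lemma \ref{cut},
\[
\|\sigma_z\|_V^2=\ell\|v_R\|^2+\int V\sigma_z^2\le\ell m+o(R^{-\alpha}).
\]
Because the supports are disjoint, $|\sigma_z|^p=\sum v_R^p(\cdot-Thz)$. Any two points of the annulus are at distance at most $2T+2R$. Expanding $B(|\sigma_z|^p,|\sigma_z|^p)$ and using Lemma \ref{cut} again, we find that for large $R$
\[
\D(\sigma_z)\ge\ell\,\D(v_R)+\frac{\ell(\ell-1)}{(2T+2R)^\alpha}\left(\int v_1^p\right)^2\ge\ell m+cR^{-\alpha}.
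\]
These two estimates give \eqref{goal} for large $R$.

\smallskip
\emph{Case} (B). Fix $R_0\ge r_0$ with $\{|x|\ge R_0\}\subset\Omega$, and take $T:=R+R_0$. Now $\sigma_z=v_R(\cdot-Tz)$ is a single bump, supported in $\{|x|\ge R_0\}$. From $(V_\lambda^-)$ and $|y+Tz|\le T+|y|$ we get
\[
\int V\sigma_z^2\le-c_0e^{-\lambda T}\int e^{-\lambda|y|}v_1^2(y)\,dy=-ce^{-\lambda R}.
\]
Lemma \ref{cut} with $\nu\in(\lambda/2,1)$ now gives, for large $R$,
\[
\|\sigma_z\|_V^2\le m-ce^{-\lambda R},\qquad \D(\sigma_z)\ge m-o(e^{-\lambda R}),
\]
and \eqref{goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\Sigma^\phi=\Sigma\ne\emptyset$. Choose $z\in\Sigma$, let $\theta$ be as in Proposition \ref{test}, and apply Corollary \ref{ls} with $A:=\{\theta(z),-\theta(z)\}$ and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $\Sigma^\phi\ne\emptyset$. An element $\gamma$ with $\phi(\gamma)=-1$ moves every point of $\Sigma^\phi$, so $\ell\ge2$ and (A) holds. Let $\theta$ be as in Proposition \ref{test}. The set $A:=\theta(\Sigma^\phi)$ is compact by Lemma \ref{orb}, and it is symmetric because $\theta(\gamma z)=-\theta(z)$. Since $\theta$ is constant on $G$-orbits, it induces a continuous map $\Sigma^\phi/G\to A$ which carries the involution to $u\mapsto-u$. Hence $\genus(A)\ge\genus(\Sigma^\phi/G)$, and Corollary \ref{ls} gives the required number of pairs of solutions. Each of these solutions is nontrivial and satisfies $u(\gamma x)=-u(x)$, so it changes sign.
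\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{ccs} S. Cingolani, M. Clapp and S. Secchi, Multiple solutions to a magnetic nonlinear Choquard equation, \emph{Z. Angew. Math. Phys.} 63 (2012), 233--248.

\bibitem{cs} M. Clapp and D. Salazar, Positive and sign changing solutions to a nonlinear Choquard equation, \emph{J. Math. Anal. Appl.} 407 (2013), 1--15; arXiv:1211.5769.

\bibitem{gvs} M. Ghimenti and J. Van Schaftingen, Nodal solutions for the Choquard equation, \emph{J. Funct. Anal.} 271 (2016), 107--135; arXiv:1503.06031.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{lb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.

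\bibitem{ll} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{ln} P.-L. Lions, The Choquard equation and related questions, \emph{Nonlinear Anal.} 4 (1980), 1063--1072.

\bibitem{mps} L. Maia, B. Pellacci and D. Schiera, Symmetric positive solutions to nonlinear Choquard equations with potentials, arXiv:2107.11759.

\bibitem{ms} V. Moroz and J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, \emph{J. Funct. Anal.} 265 (2013), 153--184.

\bibitem{guide} V. Moroz and J. Van Schaftingen, A guide to the Choquard equation, \emph{J. Fixed Point Theory Appl.} 19 (2017), 773--813.

\bibitem{sz} A. Szulkin, Ljusternik--Schnirelmann theory on $C^1$-manifolds, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 119--139.

\bibitem{w} M. Willem, \emph{Minimax theorems}, Birkh\"auser, 1996.

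\bibitem{x} J. Xia, Saddle solutions for the Choquard equation with a general nonlinearity, arXiv:2105.12636.

\bibitem{xw} J. Xia and Z.-Q. Wang, Saddle solutions for the Choquard equation, \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 85.

\end{thebibliography}
\end{document}
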